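\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Finite time singularities]{A short proof of finite time singularity formation for the line bundle mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Jacob showed that the line bundle mean curvature flow on the blowup of $\mathbb P^n$ can become singular in finite time. We give a short proof of their theorem which uses no barriers. We follow the minima of two linear tilts of the potential, and observe that their difference is bounded and yet grows at a definite rate. The argument applies to every K\"ahler form with Calabi symmetry and to every real $(1,1)$ class.
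\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be a closed real $(1,1)$ form on a compact K\"ahler manifold $(X,\omega)$ of dimension $n$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega^{-1}\alpha$. The {\it deformed Hermitian-Yang-Mills} (dHYM) equation asks that the angle
$$\Theta(\alpha)=\sum_k\arctan\lambda_k$$
be equal to a constant $\hat\theta$. To look for solutions in the class of a given form $\alpha_0$, Jacob and Yau \cite{JY} introduced the {\it line bundle mean curvature flow}
\begin{equation}\label{flow}
\dot\phi_t=\Theta(\alpha_t)-\hat\theta,\qquad \alpha_t=\alpha_0+\ddb\phi_t,\qquad\phi_0=0.
\end{equation}
This equation is parabolic, so it has a unique smooth solution on a maximal time interval $[0,T)$. The forms $\alpha_t$ do not depend on the value of $\hat\theta$.

It is known that $T=\infty$ if $\Theta(\alpha_0)>(n-1)\frac\pi2$, by work of Takahashi \cite{Tak}, or if the initial potential is $C^2$ close to that of a dHYM solution, by work of Han and Jin \cite{HJ}. Chan and Jacob found that $T$ can be finite \cite[Theorem 1.1]{CJ}. Our purpose is to give a simpler proof of their result. From now on $X$ denotes the blowup of $\mathbb P^n$ at a point, with $n\geq2$.

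\begin{theorem}[Chan-Jacob]\label{main}
There are a K\"ahler form $\omega$ on $X$, a class $[\alpha]\in H^{1,1}(X,\mathbb R)$, and a representative $\alpha_0\in[\alpha]$ for which the flow \eqref{flow} has $T<\infty$. Moreover, the largest eigenvalue $\lambda_{Max}$ of $\omega^{-1}\alpha_t$ satisfies
$$\lim_{k\to\infty}\lambda_{Max}(p_k,t_k)=\infty$$
for some points $p_k\in X$ and times $t_k\to T$.
\end{theorem}

The proof in \cite{CJ} uses Calabi symmetry to turn \eqref{flow} into a flow of plane curves. It constructs two families of barriers, moving hyperbolas and shrinking circles, and compares their speeds for a specially chosen $\omega$. We keep the symmetry, but work directly with the potential, and use only that $\arctan$ is odd, increasing, and bounded. As a result there is no need to choose the classes or the metric with care, and Theorem \ref{main} follows from a more general statement.

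\begin{theorem}\label{general}
Let $\omega$ be a K\"ahler form and $\beta$ a real $(1,1)$ form on $X$, both with Calabi symmetry. For every $\delta>0$ there is a smooth function $\psi$ with $|\psi|<\delta$ such that the flow starting at $\alpha_0=\beta+\ddb\psi$ has $T<\delta$, and the eigenvalues of $\omega^{-1}\alpha_t$ are unbounded on $X\times[0,T)$.
\end{theorem}

Thus finite time singularities occur for every pair of classes $[\omega]$, $[\alpha]$ on $X$, as was anticipated in \cite{CJ}. Our example for Theorem \ref{main} lies in the zero class, which contains the dHYM solution $\alpha=0$.

Here is the idea. Under the symmetry, the potential is a function $v$ of one variable which moves with bounded speed, so a deep well in its graph persists for some time. Such a well has a supporting line of large positive slope and one of large negative slope. At the first point of contact $v$ rises with speed greater than $\pi/3$, and at the second with speed less than $\pi/6$. The two lines therefore drift apart, and they soon cannot both touch the graph inside the well.

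Several ingredients come from earlier work. The symmetry reduction is that of \cite{JS,CJ}, and the derivative of our initial potential, with a deep dip followed by a steep rise, resembles the initial curve in \cite{CJ}. Differentiating a minimum in time is a standard device, see Hamilton \cite{H}. The mechanism is akin to the loss of smoothness in Burgers-type equations with a bounded dissipation flux \cite{KR,GKR}. Finally, to pass from $T<\infty$ to blowup of the eigenvalues we apply the Krylov-Safonov estimate to $\Theta$, as in \cite[Section 4]{CJ}. There it is followed by Evans-Krylov theory, which needs a phase assumption; here a one-line identity takes the place of that theory.

In Section \ref{symmetry} we recall Calabi symmetry. Section \ref{finite} contains the main argument, an upper bound for $T$. In Section \ref{blowup} we show that the flow continues while the eigenvalues are bounded, and deduce both theorems.

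\section{Calabi symmetry}\label{symmetry}

Regard $X$ as the blowup of $\mathbb P^n\supset\mathbb C^n$ at the origin, so that $U(n)$ acts on $X$ and $\mathbb C^n\setminus\{0\}$ is a dense open subset. Put $\rho=\log|z|^2$. A smooth real $(1,1)$ form on $X$ has {\it Calabi symmetry} \cite{Ca} if on $\mathbb C^n\setminus\{0\}$ it equals $\ddb v(\rho)$ for some $v\in C^\infty(\mathbb R)$. Primes will denote derivatives in $\rho$.

Two examples are $\sigma=\ddb\rho$ and $\sigma_1=\ddb\log(1+e^\rho)$, the pullbacks of the Fubini-Study forms to $X\subset\mathbb P^{n-1}\times\mathbb P^n$. Their classes span $H^{1,1}(X,\mathbb R)$, and the forms $b\sigma+c\sigma_1$ with $b,c>0$ are K\"ahler and represent all K\"ahler classes.

Fix a K\"ahler form $\omega=\ddb u(\rho)$ and a form $\alpha=\ddb v(\rho)$ with Calabi symmetry. At the point $(r,0,\dots,0)$ the complex Hessian of $v(\rho)$ is $r^{-2}\operatorname{diag}(v'',v',\dots,v')$. Hence $u',u''>0$, and the eigenvalues of $\omega^{-1}\alpha$ are
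$$\mu=\frac{v'}{u'}\quad(\text{with multiplicity }n-1)\qquad\text{and}\qquad\nu=\frac{v''}{u''}.$$

The functions $x:=u'$, $\mu$, and $\nu$ extend smoothly to $X$, with $x>0$. Indeed, $\sigma$ is semipositive and nowhere zero, and the Hessian formula gives
$$\tr_\omega\sigma=\frac{n-1}{x},\qquad \tr(\omega^{-1}\sigma\,\omega^{-1}\alpha)=\frac{(n-1)\mu}{x},\qquad\tr_\omega\alpha=(n-1)\mu+\nu.$$
We set $a=\max_Xx$. Differentiating $\mu=v'/u'$, we also find
\begin{equation}\label{dmu}
d\mu=\frac{\nu-\mu}{x}\,dx.
\end{equation}

Now start the flow at a form $\alpha_0=\ddb v_0(\rho)$ with Calabi symmetry. By uniqueness $\phi_t$ is $U(n)$ invariant, so it is a function of $\rho$. Then $v_t=v_0+\phi_t+\hat\theta t$ is a potential for $\alpha_t$, and
\begin{equation}\label{vflow}
\dot v_t=\Theta=(n-1)\arctan\mu+\arctan\nu .
\end{equation}
In particular $|\dot v_t|<n\pi/2$.

\section{A bound on the existence time}\label{finite}

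\begin{proposition}\label{time}
Let $\epsilon>0$. If $v_0(\pm\epsilon)-v_0(0)\geq60na\epsilon$ for both signs, then $T\leq16a\epsilon$.
\end{proposition}

\begin{proof}
Set $\tau=16a\epsilon$ and suppose $T>\tau$. For $t\in[0,\tau]$ define
$$m_\pm(t)=\min_{|\rho|\leq\epsilon}\big(v_t(\rho)\mp2a\rho\big).$$
The two functions being minimized differ by at most $4a\epsilon$, so
\begin{equation}\label{gap}
|m_+(t)-m_-(t)|\leq4a\epsilon.
\end{equation}

Since $|\dot v_t|<n\pi/2$, at both endpoints of the interval we have
$$v_t(\pm\epsilon)-v_t(0)\geq60na\epsilon-n\pi\tau=(60-16\pi)na\epsilon>2a\epsilon.$$
Each tilted function is therefore larger at the endpoints than at $0$, and $m_\pm(t)$ is attained at an interior point $\rho_\pm$. There $v_t'=\pm2a$ and $v_t''\geq0$, so $\pm\mu\geq2$ and $0\leq\arctan\nu<\pi/2$. As $n\geq2$ and $\arctan2>\pi/3$, equation \eqref{vflow} gives
$$\dot v_t(\rho_+)>\frac\pi3,\qquad\dot v_t(\rho_-)<-\frac\pi3+\frac\pi2=\frac\pi6.$$

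The functions $m_\pm$ are Lipschitz, because $\dot v_t$ is bounded. Fix $t\in(0,\tau)$ at which both are differentiable, and take $\rho_\pm$ as above. The function $s\mapsto v_s(\rho_\pm)\mp2a\rho_\pm-m_\pm(s)$ is nonnegative and vanishes at $s=t$, so $\dot m_\pm(t)=\dot v_t(\rho_\pm)$. Hence
$$\dot m_+-\dot m_->\frac\pi6>\frac12\qquad\text{almost everywhere.}$$
Thus $m_+-m_-$ increases by more than $\tau/2=8a\epsilon$ on $[0,\tau]$, which contradicts \eqref{gap}.
\end{proof}

\section{Blowup of the eigenvalues}\label{blowup}

It remains to see that the flow can only stop if an eigenvalue blows up. We use the standard interior estimates for a smooth solution of $\dot w=a^{jk}\partial_j\partial_kw+h$ on a parabolic cylinder, where the eigenvalues of $(a^{jk})$ lie between two positive constants. If $h=0$, then on a smaller cylinder some H\"older norm of $w$ is bounded in terms of these constants and $\sup|w|$ (Krylov-Safonov \cite{KS}). If $a^{jk}$ and $h$ are H\"older continuous in space and time, then on a smaller cylinder so are $w$, $Dw$, and $D^2w$, with bounds that depend in addition on the H\"older norms of $a^{jk}$ and $h$ (Schauder, see \cite[Chapter IV]{L}).

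\begin{lemma}\label{extend}
Suppose $\omega$ and $\alpha_0$ have Calabi symmetry and $T<\infty$. Then the eigenvalues of $\omega^{-1}\alpha_t$ are unbounded on $X\times[0,T)$.
\end{lemma}

\begin{proof}
Suppose instead that $|\mu|,|\nu|\leq\Lambda$. All bounds below are uniform for $t$ near $T$. Differentiating \eqref{flow} in time gives $\dot\Theta=\Delta_\eta\Theta$, where $\Delta_\eta$ is the linearization of $\Theta$. At a point, in holomorphic coordinates in which $\omega$ is standard and $\alpha_t$ is diagonal, $\Delta_\eta=\sum_k(1+\lambda_k^2)^{-1}\partial_k\partial_{\bar k}$. This operator is uniformly elliptic and $|\Theta|<n\pi/2$, so by Krylov-Safonov $\Theta$ is bounded in $C^\gamma(X)$ for some $\gamma\in(0,1)$.

By \eqref{dmu}, $\mu$ is bounded in $C^1(X)$. Since $\tan$ is Lipschitz on the interval $[-\arctan\Lambda,\arctan\Lambda]$, it follows that
$$\nu=\tan\big(\Theta-(n-1)\arctan\mu\big)$$
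is bounded in $C^\gamma(X)$. Hence so is $\Delta_\omega\phi_t=(n-1)\mu+\nu-\tr_\omega\alpha_0$. As $\dot\phi_t$ is bounded and $T<\infty$, the elliptic Schauder estimate
$$\|\phi_t\|_{C^{2,\gamma}}\leq C\big(\|\Delta_\omega\phi_t\|_{C^\gamma}+\|\phi_t\|_{C^0}\big)$$
bounds $\phi_t$ in $C^{2,\gamma}(X)$. Interpolating with $|\phi_t-\phi_s|\leq C|t-s|$ gives $\|\phi_t-\phi_s\|_{C^2}\leq C|t-s|^{\gamma/(2+\gamma)}$, so $D^2\phi$ is H\"older continuous in space and time.

We finish with the usual bootstrap. In local coordinates, a spatial derivative $w$ of $\phi$ of order $k\geq1$ satisfies $\dot w=\Delta_\eta w+h$, where $h$ is a smooth function of the point and of the spatial derivatives of $\phi$ of order at most $k+1$. By the parabolic Schauder estimate and induction on $k$, all derivatives of $\phi$ are bounded near $t=T$. Thus $\phi_t$ converges smoothly as $t\to T$, and short time existence continues the flow past $T$. This is a contradiction.
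\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Write $\beta=\ddb b(\rho)$ and set $K=60na+\max_{[-1,1]}|b'|$. Fix $\chi\in C_c^\infty((-1,1))$ with $0\leq\chi\leq1$ and $\chi(0)=1$. For $0<\epsilon\leq1$ let
$$\psi=-K\epsilon\,\chi(\rho/\epsilon).$$
This function has compact support in $\mathbb C^n\setminus\{0\}$, so it is smooth on $X$. The potential $v_0=b+\psi$ of $\alpha_0$ satisfies $v_0(\pm\epsilon)-v_0(0)\geq60na\epsilon$. Proposition \ref{time} gives $T\leq16a\epsilon\leq K\epsilon$, and by Lemma \ref{extend} the eigenvalues are unbounded. It suffices to take $\epsilon<\delta/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} with $\omega=\sigma+\sigma_1$ and $\beta=0$. The eigenvalues are bounded on $X\times[0,T']$ for each $T'<T$. Hence there are points $p_k$ and times $t_k\to T$ along which an eigenvalue tends to $+\infty$ or to $-\infty$. In the first case we are done. In the second, replace $\alpha_0$ by $-\alpha_0$, which also lies in the zero class. Since $\Theta(-\alpha)=-\Theta(\alpha)$, the flow starting at $-\alpha_0$ is $-\alpha_t$. It has the same maximal time $T$, and its largest eigenvalue tends to $+\infty$ along $(p_k,t_k)$.
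\end{proof}

\end{document}
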